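\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Nonintegrable Differential Constraints\\
in the Singularity Analysis of Evolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The conjecture of Weiss on the integrability of the differential constraints
produced by the Painlev\'e test is disproved. The only constraint of the Fisher
equation is shown to have no Liouvillian first integral and no nonconstant
Liouvillian solution. Moreover, every polynomial constant-coefficient equation
for the derivatives of the singularity function, ordinary or partial, is
realized as a constraint of a polynomial second-order evolution equation.
\end{abstract}

\noindent
In the Weiss--Kruskal form of the Painlev\'e test \cite{WTC,JKM}, a solution of
a PDE is sought as a formal Laurent series in $\phi=x+\psi(t)$. The coefficients
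are found one after another, except at the resonances, where a compatibility
condition appears instead. When this condition is not an identity, the general
solution requires logarithmic terms, and the PDE is regarded as nonintegrable.
The Laurent series survives only if the condition is imposed as a differential
constraint on $\phi$ and on the other arbitrary functions of the expansion.

Weiss \cite{W} conjectured that such constraints are always integrable; we take
the conjecture in the form given in \cite{S}. Sakovich \cite{S} confirmed it for
$u_t=u_{xx}+uu_x-u^3$ and $u_t=u_{xx}-u^2$ by solving their three constraints in
quadratures, and later used it to predict the integrability of a discrete
equation \cite{S2}. We know of no earlier counterexample. Here we show that the
conjecture is false, and that the constraints can be arbitrarily complicated.
For this purpose we consider the equations
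\begin{gather}
u_t=u_{xx}-u^2+\mu,\qquad \mu=\mathrm{constant},\label{e1}\\
u_t=A(u,u_x)u_{xx}+B(u,u_x)+\sum_{j=2}^{d}C_j(u,u_x)u_{t_j},\label{e2}
\end{gather}
where $A$, $B$, $C_j$ are polynomials with constant coefficients, and $t_1=t$.
For $\mu=\frac14$, the equation (\ref{e1}) is the Fisher equation
$U_t=U_{xx}+U-U^2$ for $U=u+\frac12$. For $d=1$, the sum in (\ref{e2}) is absent
and the equation is (1+1)-dimensional. Our results are the statements (II) and
(III) on the equation (\ref{e1}), and the statement (IV) on the class (\ref{e2}).

We begin with (\ref{e1}). It has a single singular branch,
$u=\sum_{n\ge0}u_n(t)\phi^{n-2}$ with $u_0=6$, and the recursion relations are
\begin{equation}
(n+1)(n-6)u_n=\sum_{i=1}^{n-1}u_iu_{n-i}+(n-3)\phi'u_{n-1}+u_{n-2}'
-\mu\delta_{n,4},\qquad n\ge1,\label{rr}
\end{equation}
where $'=\mathrm d/\mathrm dt$ and $u_{-1}=0$. Writing $\phi'=v=5y$, we get
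\begin{gather*}
u_1=6y,\qquad u_2=-\tfrac12y^2,\qquad u_3=\tfrac12(y^3-y'),\qquad
u_4=-\tfrac78y^4+\tfrac{19}{20}yy'+\tfrac1{10}\mu,\\
u_5=\tfrac{79}{24}y^5-\tfrac{229}{60}y^2y'+\tfrac1{12}y''-\tfrac{11}{30}\mu y .
\end{gather*}
At the resonance $n=6$, the right-hand side of (\ref{rr}) equals
\[
27yu_5-y^2u_4+u_3^2+u_4'
=\tfrac25\left(8yy''+3y'^2-270y^3y'+225y^6-25\mu y^2\right),
\]
so the differential constraint is
\begin{equation}
vv''+\frac38v'^2-\frac{27}{20}v^3v'+\frac9{200}v^6-\frac{25}8\mu v^2=0.
\label{dc}
\end{equation}
For $\mu=0$, this is the ODE solved in \cite{S}. The constant solutions of
(\ref{dc}) are $v=0$ and the roots of $v^4=\frac{625}{9}\mu$. For $\mu=\frac14$
they include the wave speeds $\pm5/\sqrt6$ of Ablowitz and Zeppetella \cite{AZ}.

If $v\not\equiv0$, the variables $X=\frac35v^2$, $Z=v'/v$, $\tau=t/8$ turn
(\ref{dc}) into the quadratic system
\begin{equation}
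\frac{\mathrm dX}{\mathrm d\tau}=16XZ,\qquad
\frac{\mathrm dZ}{\mathrm d\tau}=Q\equiv25\mu-X^2+18XZ-11Z^2.\label{sys}
\end{equation}
As in \cite{S}, we eliminate the time and obtain a first-order ODE,
\begin{equation}
\frac{\mathrm dZ}{\mathrm dX}=F\equiv\frac{\Lambda}{Z}+\frac98-\frac{11Z}{16X},
\qquad \Lambda=\frac{25\mu-X^2}{16X}.\label{fo}
\end{equation}
We say that (\ref{dc}) is integrable by quadratures if (\ref{fo}) has a
nonconstant Liouvillian first integral, i.e.\ one built from rational functions
of $X,Z$ by finitely many algebraic operations, quadratures and exponentiations.
This is so for $\mu=0$, where a first integral is
\[
X^{11(k_+-k_-)/16}(Z-k_+X)^{k_+}(Z-k_-X)^{-k_-},\qquad
k_\pm=\tfrac19\bigl(3\pm\sqrt6\,\bigr).
\]
The numbers $k_\pm$ are the roots of $27k^2-18k+1=0$. From now on, $\mu\ne0$.

We first find the invariant algebraic curves of (\ref{sys}), allowing their
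coefficients to depend on the time. Let $L\supset\mathbb C$ be an algebraically
closed field with a derivation $\delta$ that vanishes on $\mathbb C$. Put
$\mathcal D=\delta+16XZ\partial_X+Q\partial_Z$, where $\delta$ acts on the
coefficients of polynomials and series.

\smallskip\noindent
(I) \emph{If an irreducible polynomial $f\in L[X,Z]$ divides $\mathcal Df$, then
$f$ is proportional to $X$.}
\smallskip

Suppose that $f$ is not proportional to $X$. By degrees,
$\mathcal Df=(\kappa_0+\kappa_1X+\kappa_2Z)f$ with $\kappa_i\in L$. The top
homogeneous part of $f$, and hence each of its linear factors, divides its own
image under $\mathcal D_2=16XZ\partial_X+(-X^2+18XZ-11Z^2)\partial_Z$. The only
linear forms with this property are, up to factors, $X$ and $Z-k_\pm X$, and
\[
\mathcal D_2X=16ZX,\qquad \mathcal D_2(Z-k_\pm X)=(X/k_\pm-11Z)(Z-k_\pm X).
\]
We may therefore assume that the top part of $f$ is
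$X^{l}(Z-k_+X)^{l_+}(Z-k_-X)^{l_-}$, and then $\kappa_2=16l-11(l_++l_-)$. On the
other hand, $f(0,Z)$ is a nonzero polynomial, of degree $l_0$ say. The terms with
$Z^{l_0+1}$ in $\mathcal Df$ at $X=0$ give $\kappa_2=-11l_0$. Thus
\begin{equation}
16l=11(l_++l_--l_0).\label{count}
\end{equation}

Now expand the roots $Z(X)$ of $f$ in Puiseux series at $X=\infty$, with
coefficients in $L$. The roots are simple, because $f$ is irreducible. By the
form of the top part of $f$, exactly $l_\pm$ of them are $k_\pm X+o(X)$. Applying
$\partial_X$ and $\delta$ to $f(X,Z(X))=0$ and using $f_Z\neq0$, we see that each
root satisfies
\[
E[Z]\equiv\delta Z+16XZZ_X+11Z^2-18XZ+X^2-25\mu=0.
\]
Let $k=k_\pm$. If two series $Z_1,Z_2$ of the form $kX+o(X)$ differ by
$cX^\rho+o(X^\rho)$, where $c\neq0$ and $\rho<1$ is rational, then
\begin{equation}
E[Z_1]-E[Z_2]=\bigl((16\rho+38)k-18\bigr)cX^{\rho+1}+o(X^{\rho+1}).\label{diff}
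\end{equation}
The leading coefficient is nonzero, since $k$ is irrational. Hence $l_\pm\le1$.
By (\ref{count}), $l_++l_--l_0$ is a nonnegative multiple of $16$, so it vanishes
and $l=0$. It follows that $f$ is monic in $Z$, of degree $l_++l_-\in\{1,2\}$,
and the sum of its roots is a polynomial in $X$.

However, $E[k_\pm X+\gamma_\pm/X]=-5\gamma_\pm^2X^{-2}$ for
$\gamma_\pm=25\mu/(22k_\pm-18)$. So (\ref{diff}) shows that the roots have the
form $k_\pm X+\gamma_\pm/X+O(X^{-3})$. None of the numbers $\gamma_+$,
$\gamma_-$, $\gamma_++\gamma_-$ is zero, because $\mu\ne0$ and
$22(k_++k_-)=\frac{44}{3}\neq36$. The sum of the roots therefore contains a term
with $X^{-1}$. This contradiction proves (I).

Next, let $I(X,Z)$ be any nonconstant local analytic first integral of
(\ref{fo}), so that $I_X+FI_Z=0$ and $I_Z\not\equiv0$. Put $J=I_{ZZ}/I_Z$ and
$S=J_Z-\frac12J^2$, the Schwarzian derivative of $I$ with respect to $Z$.
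Differentiation in $Z$ gives $J_X+FJ_Z+F_ZJ+F_{ZZ}=0$, and then
\begin{equation}
S_X+FS_Z+2F_ZS+F_{ZZZ}=0.\label{schw}
\end{equation}

Let us show that $S$ cannot be an algebraic function. If it were, the mean of its
conjugates would be a rational solution of (\ref{schw}), so we may assume that
$S$ is rational. Suppose that $S$ has a pole along an irreducible curve $f=0$
other than $X=0$ and $Z=0$. The most singular term in (\ref{schw}) cancels only
if $f$ divides $16XZf_X+Qf_Z$, which is excluded by (I) with $L=\mathbb C$. Hence
$S=\sum_js_j(X)Z^j$ is a Laurent polynomial in $X$ and $Z$. The coefficient of
$Z^j$ in (\ref{schw}) gives
\[
j\Lambda s_{j+2}+\frac98(j+1)s_{j+1}+\frac{\mathrm ds_j}{\mathrm dX}
-\frac{11(j+2)}{16X}s_j=6\Lambda\,\delta_{j,-4}.
\]
Starting from the lowest power of $Z$, we find that $s_j=0$ for $j<-2$. The
relations with $j=-4$ and $j=-3$ then yield
\[
s_{-2}=-\frac32,\qquad s_{-1}=\frac{9}{8\Lambda}=\frac{18X}{25\mu-X^2}.
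\]
For $\mu\neq0$, this $s_{-1}$ is not a Laurent polynomial, a contradiction.

This excludes two kinds of integrability. First, Singer's theorem \cite{Si}
states that a polynomial system $\dot X=Q_1$, $\dot Z=Q_2$ with a Liouvillian
first integral has a first integral $I$ such that
$\mathrm dI=M(Q_2\,\mathrm dX-Q_1\,\mathrm dZ)$, with $M_X/M$ and $M_Z/M$
rational. For this $I$, the functions $J$ and $S$ would be rational.

Second, suppose that an algebraic change of variables $(X,Z)\to(\xi,W)$ turns
(\ref{fo}) into a Riccati equation with coefficients algebraic in $\xi$. Then
there is a first integral $I=y_1/y_2$ with $y_i=\lambda_i(\xi)W+\nu_i(\xi)$,
where $(\lambda_i,\nu_i)$, $i=1,2$, are independent solutions of a linear
$2\times2$ system with algebraic coefficients. The functions $y_i$,
$\partial_Zy_i$, $\partial_Z^2y_i$ are combinations of $\lambda_i,\nu_i$ with
algebraic coefficients that do not depend on $i$. So $y_1$ and $y_2$ satisfy one
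second-order linear ODE in $Z$ with algebraic coefficients, and $S$ would be
algebraic. We have proved the following.

\smallskip\noindent
(II) \emph{The constraint (\ref{dc}) is integrable by quadratures if and only if
$\mu=0$. For $\mu\neq0$, the equation (\ref{fo}) also cannot be transformed
algebraically into a Riccati equation with algebraic coefficients.}
\smallskip

A nonintegrable ODE may still have explicit particular solutions, but (I) rules
these out as well. Let $v\not\equiv0$ solve (\ref{dc}), and let
$L_0\supset\mathbb C$ be a differential field of meromorphic functions of $t$.
Suppose that $L_0(v,v')$ has transcendence degree one over $L_0$. Then the
polynomial relations between $X$ and $Z$ over the algebraic closure $L$ of $L_0$
are the multiples of one irreducible $f$. Differentiating $f(X,Z)=0$, we see that
$f$ divides $\mathcal Df$. By (I), $X=0$, which is false. So if the transcendence
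degree is at most one, then $v$ is algebraic over $L_0$. Applying this to the
fields of a tower, from the top down, we obtain the next statement.

\smallskip\noindent
(III) \emph{Let $\mu\ne0$, and let
$\mathbb C=L_0\subset L_1\subset\dots\subset L_n$ be differential fields of
meromorphic functions, each of transcendence degree at most one over the
preceding one. Then every solution of (\ref{dc}) that lies in $L_n$ is constant.}
\smallskip

Such towers contain all Liouvillian functions of $t$, and all functions obtained
by solving successively any first-order algebraic ODEs. In particular, if a pole
of a locally meromorphic solution of the Fisher equation moves according to a
Liouvillian function of $t$, then its speed is constant, and either $v=0$ or
$v^4=\frac{625}{36}$.

The statement (II) also settles the conjecture for all the equations
$u_t=u_{xx}+f(u)$ with polynomial $f$. Poles occur only if $f$ is quadratic or
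cubic. In the cubic case the resonance is $n=4$. If the $j$th derivative of $v$
is given the weight $2j+1$, the $n$th recursion relation involves terms of weight
at most $n$ only. So the constraint contains only $v$ and $v'$, and is solved by
a quadrature. In the quadratic case an affine change of $u$ leads to (\ref{e1}).
The conjecture thus fails in this class exactly when $f$ is quadratic with two
distinct roots.

We now turn to the class (\ref{e2}), with $\phi=x+\psi(t_1,\dots,t_d)$, and ask
which equations can occur as constraints. The answer is as follows.

\smallskip\noindent
(IV) \emph{Let $P$ be any nonconstant real polynomial in finitely many partial
derivatives of $\psi$ of orders at least one. There exist real polynomials
$A\ne0$, $B$, $C_2,\dots,C_d$ and a positive integer $r$ such that (\ref{e2})
admits the generic branch
\begin{equation}
u=\sum_{n=0}^\infty u_n\phi^{n-1},\qquad u_0=1,\qquad (n+1)(n-r)=0,\label{br}
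\end{equation}
and the compatibility condition at the resonance $n=r$ is exactly $P=0$.}
\smallskip

We first obtain $P$ as the compatibility condition of a model equation, and then
convert the model into an equation of the form (\ref{e2}). The model is specified
by the following data:
\begin{itemize}
\item an odd integer $R$, and finitely many distinct even integers
$a_0,a_1,\dots$ in the interval $(0,R/2)$, the smallest being $a_0$;
\item operators $D_i\in\{\partial_{t_1},\dots,\partial_{t_d}\}$, one for each
$a_i$, with $D_0=\partial_t$;
\item a polynomial $G(z,p)$ divisible by $z^{(R+1)/2}$.
\end{itemize}
Put $\vartheta=z\partial_z$. There is a unique
$Y=\psi+\sum_{k=1}^{R-1}Y_k(t_1,\dots,t_d)z^k$ such that
\begin{equation}
\vartheta(\vartheta-R)Y-\sum_iz^{a_i}D_iY-G(z,\vartheta Y)
=-\Omega z^R+O(z^{R+1})\label{model}
\end{equation}
for some $\Omega$ independent of $z$, and $Y=\psi+O(z^{a_0})$. We will choose the
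data so that $\Omega=P$.

Define the operator series $\Phi=\sum_{k\ge0}\Phi_kz^k$ by $\Phi_0=1$,
$\Phi_k=0$ for odd or negative $k$, and
\begin{equation}
k(k-R)\Phi_k=\sum_iD_i\Phi_{k-a_i}.\label{Phi}
\end{equation}
By parity, (\ref{Phi}) holds for all $k$, including $k=R$. So $\Phi\psi$
annihilates the left-hand side of (\ref{model}) when $G=0$. For general $G$, we
have $\bar Y\equiv Y-\Phi\psi=O(z^{(R+1)/2})$, and hence
$G(z,\vartheta Y)=G(z,\vartheta\Phi\psi)+O(z^{R+1})$. Let $g_k$ be the
coefficient of $z^k$ in $G(z,\vartheta\Phi\psi)$. Then (\ref{model}) reads
\[
k(k-R)\bar Y_k-\sum_iD_i\bar Y_{k-a_i}-g_k=-\Omega\,\delta_{k,R},
\qquad 0\le k\le R.
\]
We apply $\Phi_{R-k}$ and sum over $k$. Since $k(k-R)$ is invariant under
$k\to R-k$, all the $\bar Y_k$ cancel by (\ref{Phi}), and we get
\begin{equation}
\Omega=\sum_{k=0}^R\Phi_{R-k}\,g_k=[z^R]\,\Phi\,G(z,\vartheta\Phi\psi),
\label{Om}
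\end{equation}
where $[z^R]$ denotes the coefficient of $z^R$. Thus $\Omega$ is linear in $G$,
and $G=z^R$ gives $\Omega=1$. It remains to produce each nonconstant monomial of
$P$.

For a set $T$ of $n$ indices, put $a_T=\sum_{i\in T}a_i$,
$D_T=\prod_{i\in T}D_i$, and
\[
c(T)=\sum_{(i_1,\dots,i_n)}\ \prod_{l=1}^n\frac1{E_l(E_l-R)},\qquad
E_l=a_{i_1}+\dots+a_{i_l},\qquad c(\varnothing)=1,
\]
where the sum runs over all orderings of $T$. Suppose that $a_T<R/2$, and that
$a_T$ has no other representation as a sum of the $a_i$, repetitions being
allowed. Then (\ref{Phi}) gives $\Phi_{a_{T'}}=c(T')D_{T'}$ for all
$T'\subset T$. By (\ref{Om}), the choice $G=z^{R-a_T}p^s/s!$ makes $\Omega$ equal
to
\begin{equation}
\Omega_{T,s}=\sum c(T_0)D_{T_0}
\Bigl(\prod_{l=1}^sa_{T_l}\,c(T_l)\,D_{T_l}\psi\Bigr).\label{OT}
\end{equation}
Here the sum runs over the decompositions of $T$ into a possibly empty set $T_0$
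and an unordered collection of $s$ nonempty sets $T_1,\dots,T_s$.

Take a monomial of $P$ that has degree $s\geq1$ and contains $n$ differentiations
in total. Label these differentiations as $D_i$, $i\in T$, with $|T|=n$. Let $V$
be the linear span of the monomials $D_{\beta_1}\psi\cdots D_{\beta_s}\psi$,
taken over all partitions of $T$ into $s$ nonempty blocks
$\beta_1,\dots,\beta_s$. The space $V$ contains the given monomial. By the
Leibniz rule, it also contains $\Omega_{T,s}$. We now set $R=1$, regard
(\ref{OT}) as a $V$-valued rational function of the real variables $a_i$,
$i\in T$, and show that its values span $V$.

Fix a partition $\beta_1,\dots,\beta_s$. Choose a point $a^*$ with positive
coordinates such that $a^*_{\beta_l}=1$ for every $l$, and no other subset of $T$
has the sum $1$. A generic positive solution of these $s$ equations will do.
Multiply (\ref{OT}) by $\prod_l(a_{\beta_l}-1)$, and let $a\to a^*$.

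The denominators of any one term of $c(T_j)$ correspond to nested subsets of
$T_j$. As the blocks are disjoint, such a term contains at most one of the
factors $a_{\beta_l}-1$, and only with $\beta_l\subset T_j$. So a term of
(\ref{OT}) survives in the limit only if the $s$ blocks lie in $s$ different sets
among $T_0,\dots,T_s$. The blocks cover $T$, so the remaining set is empty. It
must be $T_0$, and then $T_1,\dots,T_s$ are the blocks themselves. The limit is
therefore
\[
\prod_{l=1}^s\Bigl(\ \sum_{\text{orderings of }\beta_l}\
\prod_{j=1}^{|\beta_l|-1}\frac1{E_j(E_j-1)}\Bigr)\,
D_{\beta_1}\psi\cdots D_{\beta_s}\psi .
\]
Here $0<E_j<1$, so the terms of each sum have the same sign, and the coefficient
is nonzero. The span of the values of $\Omega_{T,s}$ is closed, being
finite-dimensional. It thus contains all the monomials that generate $V$, as
required.

Let $n_*$ be the largest number of differentiations in a monomial of $P$. For
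each nonconstant monomial we take $\dim V$ copies of its index set $T$, all these
sets being mutually disjoint. We add the index $0$ with $D_0=\partial_t$. Still
with $R=1$, we choose all the $a_i$ in the interval
$\bigl(\frac1{2n_*+2},\frac1{2n_*}\bigr)$, with $a_0$ the smallest, so that
\begin{itemize}
\item for each monomial, the $\Omega_{T,s}$ of its copies form a basis of its
space $V$;
\item different multisets of at most $n_*$ indices give different sums of the
$a_i$.
\end{itemize}
Each requirement excludes only a proper algebraic subset, the first one by what
we have just proved. Hence both can be met by fractions with even numerators and
odd denominators, which are dense in $\mathbb R$. Every $a_T$ is less than
$\frac12$, while any sum of more than $n_*$ terms exceeds $\frac12$. So every
$a_T$ has a unique representation.

We now multiply all the $a_i$ by their odd common denominator, and take this
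denominator as $R$. The bases remain bases, because (\ref{OT}) is homogeneous in
$(a,R)$. Then $P$ is a linear combination of $1$ and the $\Omega_{T,s}$. The same
combination of $z^R$ and the $z^{R-a_T}p^s/s!$ is a polynomial $G$ for which
$\Omega=P$.

Let us convert this model into an evolution equation. We put
\[
e=3R,\qquad N=e^2,\qquad m=Na_0-1,\qquad r=NR-1,\qquad z=q^N .
\]
Then $Y_q=O(q^m)$, and (\ref{model}) multiplied by $N^2/q$ becomes
\begin{equation}
qY_{qq}-rY_q-\sum_{j=1}^dh_j(q)Y_{t_j}-g(q,Y_q)=-N^2Pq^r+O(q^{r+1}).\label{mq}
\end{equation}
Here $g(q,p)=N^2q^{-1}G(q^N,qp/N)$, and $h_j$ is the sum of $N^2q^{Na_i-1}$ over
those $i$ for which $D_i=\partial_{t_j}$. The polynomials $g$ and $h_j$ are
divisible by $q^m$, and $h_1=N^2q^m(1+O(q))$.

We define a formal series $q=\phi+O(\phi^2)$ by the hodograph transformation
\begin{equation}
x=\int_0^q\frac{\mathrm d\zeta}{1+\zeta^e}-Y(q,t_1,\dots,t_d).\label{hod}
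\end{equation}
With $w=q_x$ and $\sigma=w-1-q^e$, implicit differentiation gives
\[
Y_{t_j}=\frac{q_{t_j}}w,\qquad
Y_q=\eta(q,w)\equiv\frac1{1+q^e}-\frac1w=\frac{\sigma}{(1+q^e)w},\qquad
Y_{qq}=\eta_q+\frac{q_{xx}}{w^3}.
\]
In particular, $\sigma=O(\phi^m)$. Multiplying (\ref{mq}) by $H=q^mw/h_1$, we
obtain
\begin{gather}
\mathcal E\equiv\tilde A\,qq_{xx}+\tilde B-q^mq_t
-\sum_{j=2}^d\tilde C_jq_{t_j}=-P\phi^r+O(\phi^{r+1}),\label{E}\\
\tilde A=H/w^3,\qquad \tilde B=H\bigl(q\eta_q-r\eta-g(q,\eta)\bigr),\qquad
\tilde C_j=q^mh_j/h_1.\notag
\end{gather}
We regard $\tilde A$, $\tilde B$, $\tilde C_j$ as power series in $q$ and $w-1$
with constant coefficients.

The term $\zeta^e$ in (\ref{hod}) allows us to replace these series by
polynomials of low degree. Let $\mathcal I$ be the ideal generated by $q^{r+1}$
and $\sigma^R$ in $\mathbb R[[q,w-1]]$. Since $Rm\ge r+1$, each element of
$\mathcal I$ is $O(\phi^{r+1})$ on the series (\ref{hod}). So (\ref{E}) remains
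true when $\tilde A$, $\tilde B$, $\tilde C_j$ are changed modulo $\mathcal I$.

As $e^2R=r+1$, the ideal $\mathcal I$ contains
$(w-1)^{(e+1)R}=(q^e+\sigma)^{(e+1)R}$. Moreover, $\sigma^R$ is, up to sign, a
monic polynomial in $q$ of degree $eR$. We truncate each series, take its
remainder on division by $\sigma^R$, and truncate in $w-1$ again. This makes
$\tilde A$, $\tilde B$, $\tilde C_j$ polynomials whose monomials $q^iw^j$ satisfy
$i<eR$ and $j<(e+1)R$. Since $m\ge18R^2-1$, it follows that
\begin{equation}
i+2j<9R^2+2R\le m-2.\label{deg}
\end{equation}
Now put $q=1/u$, so that $w=-u_x/u^2$ and $qq_{xx}=2u_x^2/u^4-u_{xx}/u^3$. The
equation $u^{m+2}\mathcal E=0$ is exactly (\ref{e2}) with
\begin{equation}
A=u^{m-1}\tilde A,\qquad B=-2u^{m-2}u_x^2\tilde A-u^{m+2}\tilde B,\qquad
C_j=-u^m\tilde C_j,\label{ABC}
\end{equation}
and these are polynomials in $u$ and $u_x$ by (\ref{deg}).

It remains to run the test for this equation. The elements of $\mathcal I$ vanish
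to the second order at the point $q=0$, $w=1$. So, at this point,
$\tilde A=N^{-2}$, whereas $\tilde B+rN^{-2}(w-1)$ and $\tilde C_j$ vanish to the
second order. For $u=u_0\phi^{-1}+\cdots$, the lowest-order term of $\mathcal E$
is
\[
\tilde B(0,1/u_0)-u_0^{-1}\sum_{j=2}^d\tilde C_j(0,1/u_0)\,\psi_{t_j},
\]
and $u_0=1$ is a simple root of this expression. For $u_0=1$ and $n\ge1$, the
coefficient of $\phi^n$ in $\mathcal E$ is
\[
-N^{-2}(n+1)(n-r)u_n+(\text{terms involving only }\psi,u_1,\dots,u_{n-1}).
\]
This gives the branch (\ref{br}), in which $u_1,\dots,u_{r-1}$ are uniquely
determined. By (\ref{E}), they are the coefficients of $1/q$ for the series
(\ref{hod}), and the coefficient of $\phi^r$ in $\mathcal E$ is then $-P$. The
statement (IV) is proved.

For instance, (IV) with $d=1$ provides a (1+1)-dimensional polynomial equation
$u_t=Au_{xx}+B$ whose constraint is the Michelson equation
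\[
v'''+v'+\tfrac12v^2=1,\qquad v=\phi',
\]
for which Wilczak \cite{Wi} gave a computer-assisted proof of chaotic dynamics.
With $d=2$, the constraint can be the Kuramoto--Sivashinsky equation for $\psi$.
It can also be the equation (\ref{e1}) for $\psi_t$, which fails the Painlev\'e
test in its turn.

Consequently, the conjecture of Weiss is false. It fails for the Fisher equation,
which differs from an example of \cite{S} only by a constant term, and whose only
singular branch is generic and has integer resonances. By (IV), it cannot be
repaired by weakening the notion of integrability, unless every autonomous
polynomial ODE is called integrable. We note that the equations (\ref{ABC}) have
high degree and may possess further singular branches, about which (IV) says
nothing. Any true version of the conjecture has to restrict the PDEs or their
branches, and by (II) even the semilinear heat equations form too wide a class.

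Several earlier works should be credited. The failure of the Fisher equation to
pass the Painlev\'e test is well known, and we claim no novelty for the
constraint (\ref{dc}) itself. For $\mu=0$, its left-hand side also appears, as
the coefficient of the logarithmic term, in the study of complex singularities by
Fasondini, King and Weideman \cite{FKW}. The proof of (I) uses the method of
Puiseux series for invariant curves, developed by Demina \cite{D}. The passage
from (I) to (III) follows the irreducibility proofs of Nishioka \cite{N} and
Umemura \cite{U} for the first Painlev\'e equation. The use of the Schwarzian
derivative to detect first integrals of Riccati type comes from the differential
Galois theory of first-order equations; see Casale \cite{C} and Lei \cite{L}. We
are not aware of a predecessor of the realization statement (IV).

\begin{thebibliography}{99}

\bibitem{WTC} Weiss J, Tabor M and Carnevale G, The Painlev\'e property for
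partial differential equations, \emph{J. Math. Phys.} \textbf{24} (1983),
522--526.

\bibitem{JKM} Jimbo M, Kruskal M D and Miwa T, Painlev\'e test for the self-dual
Yang--Mills equation, \emph{Phys. Lett. A} \textbf{92} (1982), 59--60.

\bibitem{W} Weiss J, The sine-Gordon equations: complete and partial
integrability, \emph{J. Math. Phys.} \textbf{25} (1984), 2226--2235.

\bibitem{S} Sakovich S Yu, On integrability of differential constraints arising
from the singularity analysis, \emph{J. Nonlinear Math. Phys.} \textbf{9} (2002),
21--25; arXiv:nlin/0004037.

\bibitem{S2} Sakovich S, Singularity analysis of a new discrete nonlinear
Schr\"odinger equation, arXiv:nlin/0111060.

\bibitem{AZ} Ablowitz M J and Zeppetella A, Explicit solutions of Fisher's
equation for a special wave speed, \emph{Bull. Math. Biol.} \textbf{41} (1979),
835--840.

\bibitem{Si} Singer M F, Liouvillian first integrals of differential equations,
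\emph{Trans. Amer. Math. Soc.} \textbf{333} (1992), 673--688.

\bibitem{Wi} Wilczak D, Chaos in the Kuramoto--Sivashinsky equations --- a
computer-assisted proof, \emph{J. Differential Equations} \textbf{194} (2003),
433--459.

\bibitem{FKW} Fasondini M, King J R and Weideman J A C, Complex-plane singularity
dynamics for blow up in a nonlinear heat equation: analysis and computation,
arXiv:2308.03452.

\bibitem{D} Demina M V, The method of Puiseux series and invariant algebraic
curves, arXiv:1810.01241.

\bibitem{N} Nishioka K, A note on the transcendency of Painlev\'e's first
transcendent, \emph{Nagoya Math. J.} \textbf{109} (1988), 63--67.

\bibitem{U} Umemura H, Second proof of the irreducibility of the first
differential equation of Painlev\'e, \emph{Nagoya Math. J.} \textbf{117} (1990),
125--171.

\bibitem{C} Casale G, Suites de Godbillon--Vey et int\'egrales premi\`eres,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{335} (2002), 1003--1006.

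\bibitem{L} Lei J, Nonlinear differential Galois theory, arXiv:math/0608492.

\end{thebibliography}

\end{document}
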